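# Coercivity without the weight: stability and failure of time-dependent boundary elements on unstructured space–time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theory of Galerkin methods for retarded boundary integral equations relies on a decreasing weight in time, which is usually dropped in computations. We ask whether it can be dropped on locally refined and unstructured space–time meshes, which have no common time levels. For the single-layer equation in two and three space dimensions, we show that the unweighted method of any polynomial degree $p$ inherits the coercivity of the weighted form on fine, shape-regular, gradually graded meshes, provided that their non-vertical facets do not line up along long segments of speed at most one. This covers local time steps with hanging nodes, tent-pitched meshes and simplicial meshes in general position. The error in the energy norm is of order $p+\frac12$ in the local mesh size. The condition on the facets cannot be omitted: on an explicit family of periodic meshes on a flat screen, the unweighted method fails to converge for every non-zero smooth, compactly supported solution, although the weighted method converges.

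## 1 Introduction

The subject of this paper is the stability of Galerkin boundary element methods for the wave equation on meshes that are not products of a spatial mesh and a time grid, such as

- prismatic meshes with different time steps in different parts of the boundary, as produced by space–time adaptivity [1, 7];
- unstructured simplicial meshes of the space–time boundary [14].

Bamberger and Ha Duong [3] proved that the retarded single-layer operator is coercive after multiplication by $e^{-2\sigma t}$ with $\sigma>0$. Computations are generally done with $\sigma=0$, which gives the *energetic* method [2, 8]. Banjai and Lubich [4] meet the same shift in Runge–Kutta convolution quadrature. At the end of their Section 5 they observe that in both settings it appears to be dispensable in practice, without a theory to explain this.

The unweighted form measures only the energy at the final time. It is coercive in one space dimension, but in higher dimensions it is in general not coercive in any Sobolev norm [2, 12]. Discrete stability results in one space dimension are given in [2, 9, 15]. On a mesh without time levels, a test function cannot be cut off at an intermediate time, so even the energy identities at earlier times are unavailable.

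We show that the answer depends on the mesh. A piecewise polynomial source that changes in time on the scale of the mesh normally radiates, and then very little of its kinetic energy stays near the boundary. This allows us to replace the weight by a piecewise constant one, which can be moved into the test function. The exception is a source that travels along straight mesh lines without exceeding the wave speed. If the mesh has no such lines, the unweighted method is stable. If it has them, the method can fail for all smooth, compactly supported solutions.

Testing with an approximation of the weighted solution is a familiar device for discontinuous Galerkin methods; see, e.g., [11]. The new ingredient is the estimate of the resulting defect. It is proved by compactness, so the admissible mesh size and grading are not explicit. The stability result applies to all smooth boundaries, all polygons, all convex polyhedra, and screens contained in these. It does not cover general polyhedral vertices or anisotropic elements.

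The sections have the following content.

In Section 2 we prove a trace estimate and recall the weighted coercivity.

In Section 3 we prove a Liouville-type lemma for piecewise polynomial sources and use it to show that kinetic energy does not concentrate at the boundary. This gives the discrete coercivity, Theorem 3.7.

Section 4 derives error bounds.

In Section 5 we construct the meshes on which the unweighted method fails, Theorem 5.2.

## 2 Coercivity of the retarded single-layer operator

Let $d\in\{2,3\}$, and let $\Gamma$ be the boundary of a bounded Lipschitz open set in $\mathbb R^d$ with connected exterior. We assume that near each of its points, $\Gamma$ is mapped by a $C^2$ diffeomorphism onto one of the following:

- a hyperplane;
- the boundary of a wedge with opening angle different from $\pi$;
- for $d=3$, the boundary of a Lipschitz polyhedral cone, where this boundary lies in an open half-space except for its apex.

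Let $\Gamma_0\subset\Gamma$ be relatively open, so that screens are included, and put $\Sigma=(0,T)\times\Gamma_0$. We write $X=(t,x)$ and $\Box=\partial_t^2-\Delta$, and $\nabla$ is the space–time gradient. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the functions and mesh sizes involved.

Densities $\varphi$ on $\Sigma$ are extended by zero. The *potential* of $\varphi$ is the solution of
$$\Box u=\varphi\,\delta_\Gamma\quad\text{in }\mathbb R^{1+d},\qquad u=0\quad\text{for }t<0,$$
and $V\varphi$ is its trace. Sound-soft scattering leads to the equation $V\varphi=g$ on $\Sigma$.

Put $\mathcal H^s=H^s(\mathbb R;L^2(\Gamma))$. To admit discontinuous densities we need a small gain of regularity. Sharper estimates are known [6], but the following one has a short proof that is uniform under dilation.

**Lemma 2.1.** *Let $\Box U=\varphi\delta_\Gamma+r$, where $U$, $\varphi$ and $r$ vanish for $t<0$. Then*
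$$\|e^{-t}U\|_{\mathcal H^{5/8}}+\|e^{-t}U\|_{H^1(\mathbb R^{1+d})}\lesssim\|e^{-t}\varphi\|_{\mathcal H^{3/8}}+\|e^{-t}r\|_{L^2},$$
*with the same constant for all dilated boundaries $\Gamma/h$, $0<h\le1$.*

*Proof.* Let $s=1+i\omega$ and $\lambda=|s|$. Suppose that $v\in L^2(\mathbb R^d)$ has its spectrum in the shell $||\xi|-\lambda|\le\mu$, where $1\le\mu\le\lambda$. We claim that
$$\|v\|^2_{L^2(\Gamma)}\lesssim\lambda^{3/4}\mu^{1/2}\|v\|^2_{L^2}.\tag{2.1}$$
Cover the smooth faces by patches of diameter $c\lambda^{-1/2}$ with bounded overlap. Each patch is a graph of height $O(\lambda^{-1})$ over a hyperplane. Choose scaled translates $\varrho_j$ of a Schwartz function such that $|\varrho_j|\ge1$ on the $j$th patch, $\sum|\varrho_j|^2\lesssim1$, and the spectrum of $\varrho_j$ lies in $|\xi|\lesssim\lambda^{1/2}$.

Every line meets the spectrum of $\varrho_jv$ in a set of length $\lesssim(\lambda(\mu+\lambda^{1/2}))^{1/2}\lesssim\lambda^{3/4}\mu^{1/2}$. By the Cauchy–Schwarz inequality, the squared norms of $\varrho_jv$ and $\lambda^{-1}\nabla_x(\varrho_jv)$ on any hyperplane are $\lesssim\lambda^{3/4}\mu^{1/2}\|\varrho_jv\|^2$. The one-dimensional Sobolev inequality across a slab of thickness $O(\lambda^{-1})$ transfers this bound to the patch. Summation gives (2.1).

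Let $Q=|s^2-\Delta|^{-1/2}$. Since $|s^2+|\xi|^2|\gtrsim(\lambda+|\xi|)(1+||\xi|-\lambda|)$, we have
$$\|Q\|\lesssim\lambda^{-1/2},\qquad\|(\lambda+|D_x|)Q\|\lesssim\lambda^{1/2},\qquad\|Q\|_{L^2(\Gamma)\leftarrow L^2}\lesssim\lambda^{-1/8}.$$
For the last bound, the dyadic shells contribute $\lambda^{-1/8}\mu^{-1/4}$ by (2.1), and the region $|\xi|\ge\frac32\lambda$ contributes $\lambda^{-1/2}$ by the usual trace inequality. Now $(s^2-\Delta)^{-1}=QJQ$ with $J$ unitary, and Plancherel's formula gives the result. ∎

For real densities $\varphi,\psi\in\mathcal H^{3/8}$ we can therefore define
$$a(\varphi,\psi)=\langle\partial_tV\varphi,\psi\rangle,\qquad E(t)=\tfrac12\|\nabla u(t)\|^2_{L^2(\mathbb R^d)},\qquad|||\varphi|||^2=\int_0^{T+1}E(t)\,dt .$$
The energy $E(t)$ is constant for $t\ge T$. It is convenient to replace the exponential by the linear weight
$$w(t)=T+1-t .$$
We write $\varphi^\dagger(t)=\varphi(T-t)$. The identities in part (a) below are classical; see [3, 8, 12].

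**Lemma 2.2.** *(a) We have $a(\varphi,w\varphi)=|||\varphi|||^2$, and $a(\varphi,\varphi)=E(T)>0$ for $\varphi\ne0$.*

*(b) We have $a(\varphi,\psi)=a(\psi^\dagger,\varphi^\dagger)$ and $|||w\varphi|||+|||\varphi^\dagger|||\le C(T)\,|||\varphi|||$.*

*Proof.* (a) For densities that are smooth in time, $E'=\int_\Gamma u_t\varphi$. The identities follow by integration and density.

If $E(T)=0$, then $u$ has compact support. Its Fourier transform in time solves the Helmholtz equation off $\Gamma$ and vanishes in the exterior by analyticity. In the interior it then vanishes except at the Dirichlet eigenfrequencies. Hence $u=0$ and $\varphi=0$.

(b) The identity expresses the symmetry of the kernel in the space variables. The potential of $w\varphi$ is $wu+u_1$ with $\Box u_1=2u_t$, which gives the first bound.

Let $z$ be the advanced potential of $\varphi$, so that $z^\dagger$ is the potential of $\varphi^\dagger$. Then $u-z$ is a free wave that equals $u$ for $t>T$. The energy of $z$ at time $t$ is thus at most $2E(t)+2E(T)$. ∎

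## 3 Preserving coercivity without the weight

### 3.1 Space–time meshes and the Galerkin method

A *mesh* is a finite set of closed elements $K\subset\overline\Sigma$ with disjoint interiors, each lying over one smooth face of $\Gamma$. It need not be conforming, and for stability it need not cover $\Sigma$. We put $h_K=\operatorname{diam}K$ and assume $h=\max h_K\le\frac12$. We fix a point $X_K\in K$ and let $B_K$ be the ball in $\mathbb R^{1+d}$ with centre $X_K$ and radius $2h_K$.

**(M1) Shape regularity.** Each element is the image of a convex polytope in $\mathbb R^d$, taken from a fixed finite list, under a $C^2$ map $F_K$ with
$$\kappa^{-1}h_K|y-y'|\le|F_K(y)-F_K(y')|\le\kappa h_K|y-y'|,\qquad|D^2F_K|\le\kappa h_K^2 .$$

**(M2) Grading.** For some $\gamma\in[0,\frac1{10}]$ and all $K,K'$,
$$h_K\le\kappa h_{K'}+\gamma\operatorname{dist}(K,K').$$

Condition (M2) does not bound the ratio of the largest to the smallest element. It allows the mesh size to be halved every $O(1/\gamma)$ layers of elements.

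A facet of an element is *vertical* if $\partial_t$ is everywhere tangent to it. A line with direction $(1,c)$ has *speed* $|c|$.

**(M3) No tracks.** There are $L,\delta>0$ such that no element has a track. A *track* of $K$ is a segment of length $Lh_K$ and speed at most one that meets $B_K$ and has the following property: each of its points lies within $\delta h_K$ of a point of a non-vertical facet at which that facet makes an angle at most $\delta$ with the segment.

**Remark.** Condition (M3) holds in the following cases.

1. The elements are prisms $I\times K'$, with any local time steps and hanging nodes. The non-vertical facets are then horizontal, and any $\delta<\pi/4$ will do.
2. All non-vertical facets are uniformly spacelike, as in tent-pitched meshes.
3. The mesh is a conforming simplicial mesh of a flat screen in general position. By this we mean that the plane of each non-vertical facet not touching $t=0$ or $t=T$ keeps a distance $\gtrsim h_K$ from the other vertices of the elements touching that facet. A segment can then run through at most two such facets in succession. This persists under limits of rescaled meshes, which gives (M3).

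Let $S_h$ be the space of functions that vanish outside the mesh and for which each $\varphi\circ F_K$ is a polynomial of degree at most $p$, where $p\ge0$. The unweighted Galerkin method determines $\varphi_h\in S_h$ by
$$a(\varphi_h,\psi)=\langle\partial_tg,\psi\rangle\qquad\text{for all }\psi\in S_h.\tag{3.1}$$
It has a unique solution by Lemma 2.2(a). In what follows, constants may depend on $\Gamma,p,\kappa,L,\delta$ and the reference polytopes.

### 3.2 Local estimates

In this subsection we use only (M1) and (M2). They imply that the balls $B_K$ have bounded overlap, and that each $B_K$ meets boundedly many elements, all of size comparable to $h_K$.

For a function $\eta$ that is $H^1$ on each element and zero outside the mesh, put
$$\|\eta\|_{*,K}^2=h_K^{-1}\|\eta\|^2_{L^2(K)}+h_K\|\nabla_\Sigma\eta\|^2_{L^2(K)},$$
$$\|\eta\|_*^2=\sum_K\|\eta\|_{*,K}^2,\qquad\|\eta\|_\circ^2=\sum_Kh_K^2\|\eta\|_{*,K}^2 .$$
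Extension by zero maps $H^1(K)$ boundedly into $\mathcal H^s$ for $s<\frac12$, so these functions are admissible densities.

**Lemma 3.1.** *If $\varphi\in S_h$ has the potential $u$, then $h_K\|\varphi\|_{*,K}\lesssim h_K^{1/2}\|\varphi\|_{L^2(K)}\lesssim\|\nabla u\|_{L^2(B_K)}$. In particular, $\|\varphi\|_\circ\lesssim|||\varphi|||$.*

*Proof.* We dilate so that $h_K=1$. The first inequality is the usual inverse estimate.

Multiply $\varphi|_K$ by the image under $F_K$ of a fixed non-negative interior cut-off function. The product, extended by zero, is Lipschitz continuous on $\mathbb R\times\Gamma$. It has an extension $Z$ supported in $B_K$ with Lipschitz constant $\lesssim\|\varphi\|_{L^2(K)}$. Then
$$\|\varphi\|_{L^2(K)}^2\lesssim\langle\varphi,Z\rangle=\int(\nabla_xu\cdot\nabla_xZ-u_tZ_t)\lesssim\|\nabla u\|_{L^2(B_K)}\|\varphi\|_{L^2(K)}.\qquad∎$$

Let $\chi_K\in C_c^\infty(B_K)$ be a scaled copy of a fixed cut-off function, equal to one near $K$. We measure the kinetic energy near $K$ by
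$$m_K(u)=\big\|(1-h_K^2\partial_t^2)^{-1/2}(\chi_Ku_t)\big\|^2_{L^2(\mathbb R^{1+d})}\lesssim\|\nabla u\|^2_{L^2(B_K)} .$$

**Lemma 3.2.** *Let $\eta,\psi$ be piecewise $H^1$, and let $u$ be the potential of $\eta$. Then, with a constant independent of $T$,*
$$|a(\eta,\psi)|\lesssim\big(|||\eta|||+\|\eta\|_\circ\big)^{19/20}\Big(\sum_Km_K(u)\Big)^{1/40}\|\psi\|_* .\tag{3.2}$$
*Moreover,*
$$|||\eta|||\le C(T)\,\|\eta\|_* .\tag{3.3}$$

*Proof.* Put
$$e_K=\|\nabla u\|_{L^2(B_K)}+\sum_{K'\cap B_K\ne\emptyset}h_{K'}\|\eta\|_{*,K'}.$$
By Hölder's inequality, (3.2) follows from
$$|\langle u_t,\psi1_K\rangle|\lesssim e_K^{19/20}m_K^{1/40}\|\psi\|_{*,K}.\tag{3.4}$$
This inequality is invariant under dilation, so let $h_K=1$.

Let $\bar u$ be the mean of $u$ over $B_K$, and put $U=\chi_K(u-\bar u)$. Then $\Box U=\chi_K\eta\delta_\Gamma+r$, and Poincaré's inequality gives $\|U\|_{H^1}+\|r\|_{L^2}\lesssim e_K$. By Lemma 2.1, $\|U\|_{\mathcal H^{5/8}}\lesssim e_K$.

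For $v=\chi_Ku_t=U_t-(\partial_t\chi_K)(u-\bar u)$ we conclude that
$$\|v\|_{\mathcal H^{-3/8}}+\|v\|_{H^{-1}(\mathbb R;H^1(\mathbb R^d))}\lesssim e_K .$$
The trace inequality $\|y\|_{L^2(\Gamma)}^2\lesssim\|y\|_{L^2}\|y\|_{H^1}$ gives $\|v\|_{\mathcal H^{-1}}\lesssim e_K^{1/2}m_K^{1/4}$. By interpolation,
$$\|v\|_{\mathcal H^{-7/16}}\le\|v\|_{\mathcal H^{-3/8}}^{9/10}\|v\|_{\mathcal H^{-1}}^{1/10}\lesssim e_K^{19/20}m_K^{1/40}.$$
Since $\|\psi1_K\|_{\mathcal H^{7/16}}\lesssim\|\psi\|_{H^1(K)}$, this proves (3.4).

Finally, Lemma 2.2(a) and (3.2) give $|||\eta|||^2\le C(T)(|||\eta|||+\|\eta\|_*)\|\eta\|_*$, which implies (3.3). ∎

We want to show that $\sum_Km_K$ is small compared with $|||\varphi|||^2$ for all $\varphi\in S_h$. This requires two auxiliary results.

### 3.3 A Liouville-type lemma and a Rellich-type lemma

A distribution on $\mathbb R^{1+d}$ is called *polyhedral* if it is a locally finite sum of terms $D(q\,\delta_K)$. Here $\delta_K$ is the surface measure of a convex polytope $K$, $q$ is a polynomial, and $D$ is a differential operator with constant coefficients. A covector $(\omega,\xi)$ is *timelike* if $|\omega|>|\xi|$.

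**Lemma 3.3.** *Let $f\ne0$ be a polyhedral distribution whose wave front set contains no timelike covector. Then the support of $f$ contains a complete straight line of speed at most one.*

*Proof.* Given a bounded convex open set $O$, choose finitely many hyperplanes such that each polytope meeting $O$ is a union of *cells*, that is, of relatively open faces of this arrangement. For every $f'=Df$ the following facts hold in $O$.

(i) If the vector $e$ is parallel to a cell, then $\partial_e^Mf'=0$ near that cell for large $M$.

(ii) If $\partial_e^Mf'=0$ near a segment parallel to $e$, and $f'$ vanishes near one point of the segment, then it vanishes near the whole segment.

Consequently, the support of $f'$ in $O$ is a union of cells.

Call an affine subspace $F$ a *carrier* if there are an operator $D$ and a point $X\in\operatorname{supp}Df$ such that $\operatorname{supp}Df\subset F$ near $X$. The span of a cell of largest dimension in the support is a carrier. Let $F$ be a carrier of least dimension $k$, with corresponding $D$ and $X$. We claim that $F\subset\operatorname{supp}f$.

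Take any $O\ni X$ and enlarge the arrangement so that $F$ is a union of cells. By the minimality of $k$ we may move $X$ into a $k$-cell of $F$ contained in $\operatorname{supp}Df$. For each cell $c$ that has a direction not parallel to $F$, choose such a direction $e_c$, and put
$$f_1=\prod_c\partial_{e_c}^M\,Df .$$
By (i), the support of $f_1$ in $O$ lies in finitely many translates of $F$. By (ii), a derivative transversal to $F$ cannot annihilate a non-zero distribution supported in $F$. Hence $X\in\operatorname{supp}f_1$.

Suppose that $F\cap O\not\subset\operatorname{supp}f_1$. Then some $(k-1)$-cell $c'\subset F$ separates a $k$-cell in the support from a $k$-cell outside it. Let $e$ be parallel to $F$ and transversal to $c'$. Near $c'$, the distribution $\partial_e^Mf_1$ is supported in $c'$ by (i), and it is non-zero by (ii). Thus the span of $c'$ is a carrier, contrary to the minimality of $k$. Since $O$ was arbitrary, the claim follows.

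Near $X$, the distribution $Df$ is a finite sum of transversal derivatives of $\delta_F$ with polynomial coefficients. At a point where the coefficients of highest order do not all vanish, its wave front set contains all non-zero covectors that annihilate $F$. None of these is timelike, by assumption. A point or a spacelike affine subspace is annihilated by some timelike covector. Hence $F$ contains a line of speed at most one. ∎

A *model cone* $\mathcal C\subset\mathbb R^k$ is a cross-section of one of the local models of $\Gamma$. It is the origin for $k=1$, a pair of non-collinear rays for $k=2$, and the boundary of a cone as in Section 2 for $k=3$.

We use the following theorem of Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir [5]: *for $\nu>0$, a square-integrable solution of $\Delta y+\nu y=0$ in an axisymmetric open cone with vertex angle greater than $\pi$ is zero.*

**Lemma 3.4.** *Let $\mathcal C\subset\mathbb R^k$ be a model cone, $I\subset\mathbb R$ a compact set, and $R,\varepsilon>0$.*

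*(a) If $I\subset(0,\infty)$, there are an open set $O\Subset\mathbb R^k\setminus\mathcal C$ and a constant $C$ such that, for all $\nu\in I$ and $y\in H^1(\mathbb R^k)$,*
$$\|y\|_{L^2(|z|<R)}\le\varepsilon\|y\|_{H^1}+C\|\Delta y+\nu y\|_{H^{-1}(O)} .$$

*(b) For any $I$, there are $\theta_1,\dots,\theta_J\in C_c^\infty(\mathbb R^k)$ such that, for all $\nu\in I$ and $y\in H^1(\mathbb R^k)$,*
$$\|y\|_{L^2(|z|<R)}\le\varepsilon\|y\|_{H^1}+\sum_{j=1}^J|\langle\Delta y+\nu y,\theta_j\rangle| .$$

*Proof.* Suppose that the inequality fails along an exhaustion of $\mathbb R^k\setminus\mathcal C$, or along increasing multiples of a dense sequence of test functions. Local compactness of the embedding $H^1\subset L^2$ then yields $\nu\in I$ and $0\ne y\in H^1$ with $\Delta y+\nu y=0$, off $\mathcal C$ in case (a) and everywhere in case (b).

Case (b) is excluded by the Fourier transform, and case (a) is clearly impossible for $k=1$.

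For $k\ge2$, one of the two components of $\mathbb R^k\setminus\mathcal C$ contains a cone with vertex angle greater than $\pi$. There $y=0$ by [5] and analyticity. So $y$ is a Dirichlet eigenfunction of the other component. Its dilations give uncountably many mutually orthogonal eigenfunctions, which is impossible. ∎

### 3.4 Kinetic energy does not concentrate at the boundary

Let $\Gamma_1=\Gamma$, and let $\Gamma_2$ be the set of its non-smooth points. For $d=3$, let $\Gamma_3$ be the set of vertices. Put $\Gamma_{d+1}=\emptyset$ and $\Sigma_k=\mathbb R\times\Gamma_k$.

There is a constant $C_\Gamma$ with the following property. If $r$ is small and $Y\in\Sigma_k$ has distance at least $C_\Gamma r$ from $\Sigma_{k+1}$, then in $B(Y,2r)$ the sets $\Sigma_1$ and $\Sigma_k$ lie within $O(r^2)$ of their tangent cones at $Y$. These tangent cones have the form $\mathbb E\times\mathcal C$ and $\mathbb E$. Here $\mathbb E$ is a subspace of codimension $k$ containing the time axis, and $\mathcal C\subset\mathbb E^\perp$ belongs to a compact family of model cones.

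**Lemma 3.5.** *Given $k$, $R\ge0$ and $\varepsilon>0$, there is $\rho\ge5(R+3)$ such that the following holds on every mesh with* (M1)–(M3) *and sufficiently small $h$ and $\gamma$. Let the element $K$ and the point $Y\in\Sigma_k$ satisfy*
$$\operatorname{dist}(K,Y)\le Rh_K,\qquad\operatorname{dist}(Y,\Sigma_{k+1})\ge C_\Gamma\rho h_K .$$
*Then the potential $u$ of any $\varphi\in S_h$ satisfies*
$$\sum_{K'}m_{K'}(u)\le\varepsilon\|\nabla u\|^2_{L^2(B(Y,2\rho h_K))},$$
*where the sum is over all $K'$ with $B_{K'}\subset B(Y,\rho h_K)$ and $\operatorname{dist}(K',\Sigma_k)\le Rh_{K'}$.*

*Proof.* Otherwise there is, for every large $n$, a counterexample with $\rho=n$, $h\le n^{-3}$ and $\gamma\le1/(6n)$. We move $Y$ to the origin, rotate in space so that $\mathbb E$ is fixed, and dilate by $1/h_K$.

By (M2), the elements meeting $B(0,2n)$ now have diameters between $1/(2\kappa)$ and $2\kappa$. The second derivatives of their element maps tend to zero. Along a subsequence the model cones converge to a model cone $\mathcal C$. For each $O\Subset\mathbb E^\perp\setminus\mathcal C$, the cylinder $\mathbb E\times O$ then does not meet the boundary within $B(0,2n)$ for large $n$. We normalise $\|\nabla u_n\|_{L^2(B(0,2n))}=1$.

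*Step 1: localisation.* Let $\chi_n(X)=\chi(X/n)$, where $\chi=1$ on $B(0,1)$ and $\chi$ is supported in $B(0,\frac32)$. Let $\bar u_n$ be the mean of $u_n$ over $B(0,2n)$, and put
$$U_n=\chi_n(u_n-\bar u_n),\qquad\phi_n=\sum_K\chi_n(X_K)\varphi_n1_K,\qquad f_n=\phi_n\delta_\Gamma .$$
The density $\phi_n$ is still piecewise polynomial. By Poincaré's inequality, Lemma 3.1 and the trace inequality,
$$\|\nabla U_n\|_{L^2}+\|\phi_n\|_{L^2}\lesssim1,\qquad\Box U_n=f_n+r_n,\qquad\|r_n\|_{H^{-1}(\mathbb R^{1+d})}\lesssim1/n .$$

Write $X=(X',z)\in\mathbb E\times\mathbb E^\perp$. Let $y_n(\zeta)\in H^1(\mathbb E^\perp)$ be the Fourier transform of $U_n$ in $X'$, with $\zeta=(\omega,\xi)$. If $\mathbb E$ is the time axis, then $\xi=0$. With $\nu=\omega^2-|\xi|^2$,
$$-(\Delta_z+\nu)y_n=\hat f_n+\hat r_n .\tag{3.5}$$
By duality and the bounded overlap of the balls $B_{K'}$, the sum in the lemma is bounded by a multiple of
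$$\int\frac{\omega^2}{1+\omega^2}\,\|y_n(\zeta)\|^2_{L^2(|z|<R')}\,d\zeta$$
for a fixed $R'$.

The region $|\zeta|>N$ contributes $O(N^{-2})$. The region $|\omega|<1/N$ contributes $O(N^{-1})$, because $\|y\|^2_{L^2(|z|<R')}\le4R'\|y\|\,\|\nabla_zy\|$. To reach a contradiction it therefore suffices to show that
$$\int|b(\zeta)|^2\,\|y_n(\zeta)\|^2_{L^2(|z|<R')}\,d\zeta\to0\tag{3.6}$$
for every $b\in C_c^\infty(\{\omega\ne0\})$.

For $\theta\in C_c^\infty(\mathbb E^\perp)$ define
$$G^{b,\theta}_n(X')=\big\langle f_n,\check b(X'-\cdot)\otimes\theta\big\rangle ,$$
where $\check b$ is the inverse Fourier transform of $b$. The Fourier transform of $G_n^{b,\theta}$ is $b\,\langle\hat f_n,\theta\rangle$. By (3.5) and Lemma 3.4(b), (3.6) follows once we know that
$$\|G_n^{b,\theta}\|_{L^2(\mathbb E)}\to0\qquad\text{for all such }b,\theta .\tag{3.7}$$

*Step 2: radiating frequencies.* Let $b$ be supported in $\{|\omega|>|\xi|\}$. For large $n$, $\hat f_n$ vanishes on the set $O$ of Lemma 3.4(a). That lemma and (3.5) give (3.6) for every $R'$. Testing (3.5) with $\theta$ then gives (3.7) for these $b$.

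*Step 3: choice of a centre.* Suppose that (3.7) fails for some pair $(b,\theta)$. Along a subsequence, $\|G_n\|_{L^2}\ge c>0$ for $G_n=G_n^{b,\theta}$. We select a centre in the manner of concentration compactness [13].

Let $(b_j,\theta_j)$ enumerate all pairs formed from two sequences: cut-off functions exhausting $\{|\omega|>|\xi|\}$, and test functions dense in $\mathscr S(\mathbb E^\perp)$. By Step 2 and dominated convergence, there are $c_j>0$ such that
$$Q_n=\sum_jc_j|G_n^{b_j,\theta_j}|^2\qquad\text{satisfies}\qquad\varepsilon_n:=\frac1n+\int_{\mathbb E}Q_n\to0 .$$
With $\varpi(X)=(1+|X|)^{-d-1}$, put
$$W_n(Y')=\int_{\Sigma_1}\varpi(X-Y')|\phi_n(X)|^2\,dX+\varepsilon_n^{-1}\int_{\mathbb E}\varpi(X'-Y')Q_n(X')\,dX'\qquad(Y'\in\mathbb E).$$
Since $\dim\mathbb E\le d$, we have $\int_{\mathbb E}W_n\lesssim1\lesssim\int_{\mathbb E}|G_n|^2$. So there are points $Y_n'$ with $G_n(Y_n')\ne0$ and $W_n(Y_n')\lesssim|G_n(Y_n')|^2$.

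Translate $Y'_n$ to the origin and divide $f_n$ by $G_n(Y_n')$. The resulting densities are bounded in $L^2$ with weight $\varpi$. Each fixed ball meets boundedly many of the elements carrying them.

Along a diagonal subsequence, the element maps converge in $C^1$ to injective affine maps, and the polynomials on the reference elements converge. The sources therefore converge in $\mathscr S'$ to a polyhedral distribution $f=\sum q_K\delta_K$. The $q_K$ have degree at most $p$, and each $K$ lies in a hyperplane parallel to the time axis. By construction and Fatou's lemma,
$$\langle f,\check b(-\cdot)\otimes\theta\rangle=1,\qquad\langle f,\check b_j(X'-\cdot)\otimes\theta_j\rangle=0\quad\text{for all }j,X'.\tag{3.8}$$

*Step 4: a track.* Since $\omega\ne0$ on the support of $b$, the first relation in (3.8) implies $\partial_t^{p+1}f\ne0$.

By the second relation, the full Fourier transform of $f$ vanishes on $\{|\omega|>|\xi|\}\times\mathbb E^\perp$. This open cone contains all timelike covectors. Hence the wave front set of $f$ contains none of them [10, Lemma 8.1.7]. By Lemma 3.3, the support of $\partial_t^{p+1}f$ contains a line of speed at most one.

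The distribution $\partial_t^{p+1}(q_K\delta_K)$ is supported in the non-vertical facets of $K$. By local finiteness, every bounded segment of the line is therefore covered by finitely many non-vertical facets, each containing an interval of the line. These are $C^1$ limits of non-vertical facets of the meshes. For large $n$ the $n$th mesh thus has a track, contrary to (M3). This proves (3.7) and the lemma. ∎

**Proposition 3.6.** *For every $\varepsilon>0$ there are $h_0,\gamma_0>0$, independent of $T$, such that on every mesh with* (M1)–(M3), *$h\le h_0$ and $\gamma\le\gamma_0$,*
$$\sum_Km_K(u)\le\varepsilon\,|||\varphi|||^2\qquad\text{for all }\varphi\in S_h .$$

*Proof.* Put $R_1=0$. For $k=1,\dots,d$ in turn, let $\rho_k$ be given by Lemma 3.5 for $(k,R_k,\varepsilon)$, and put $R_{k+1}=C_\Gamma\rho_k+R_k+1$.

The *class* of $K$ is the largest $k$ with $\operatorname{dist}(K,\Sigma_k)\le R_kh_K$. Let $Y_K$ be a point of $\Sigma_k$ nearest to $K$. Then $K$ and $Y_K$ satisfy the hypotheses of Lemma 3.5, and $B_K\subset B(Y_K,\rho_kh_K/5)$.

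For each class, Vitali's covering lemma gives a disjoint subfamily of the balls $B(Y_K,\rho_kh_K/5)$ such that every $B_{K'}$ of that class is contained in one of the corresponding balls $B(Y_K,\rho_kh_K)$.

Let $\gamma\le1/(12\rho_k)$. If two of the selected balls $B(Y_K,2\rho_kh_K)$ intersect, then by (M2) their radii differ by at most a factor $2\kappa$. Their overlap is therefore bounded in terms of $\kappa$ alone. For small $h$ they lie in $t<T+1$.

Summing the estimates of Lemma 3.5 gives $\sum_Km_K\le C\varepsilon|||\varphi|||^2$, with $C$ independent of $\varepsilon$. ∎

### 3.5 Discrete coercivity

Let $w_h$ be the piecewise constant function with the value $w(X_K)$ on $K$. Unlike multiplication by $w$, multiplication by $w_h$ maps $S_h$ into itself.

**Theorem 3.7.** *There are $h_0,\gamma_0>0$, independent of $T$, such that on every mesh with* (M1)–(M3), *$h\le h_0$ and $\gamma\le\gamma_0$,*
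$$a(\varphi,w_h\varphi)\ge\tfrac12|||\varphi|||^2,\qquad|||w_h\varphi|||\le C(T)\,|||\varphi|||\qquad\text{for all }\varphi\in S_h .$$
*In particular, the unweighted form satisfies*
$$\inf_{\varphi\in S_h}\ \sup_{\psi\in S_h}\frac{a(\varphi,\psi)}{|||\varphi|||\;|||\psi|||}\ge\frac1{2C(T)} .\tag{3.9}$$
*The constants do not depend on the ratio of the largest to the smallest element.*

*Proof.* Let $\eta=(w-w_h)\varphi$. Since $|w-w_h|\le h_K$ and $|\nabla w|=1$ on $K$, Lemma 3.1 gives
$$\|\eta\|_*\lesssim\|\varphi\|_\circ\lesssim|||\varphi||| .$$
By Lemma 2.2(a), (3.2) and Proposition 3.6,
$$a(\varphi,w_h\varphi)=|||\varphi|||^2-a(\varphi,\eta)\ge(1-C\varepsilon^{1/40})\,|||\varphi|||^2 .$$
We choose $\varepsilon$ with $C\varepsilon^{1/40}\le\frac12$. The bound for $w_h\varphi=w\varphi-\eta$ follows from Lemma 2.2(b) and (3.3). ∎

**Remark.** For continuous Lagrange elements on a conforming mesh, replace $w_h\varphi$ by the nodal interpolant $I_h(w\varphi)$. On each element, the defect $\eta=(1-I_h)((w-w_h)\varphi)$ obeys the same bound as above. Hence (3.9) holds for these spaces too.

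## 4 Error bounds of the unweighted method

Solutions on screens are in general not square-integrable. We therefore also use the space
$$\mathcal Y=\{\varphi\in H^1(0,T;\widetilde H^{-1/2}(\Gamma_0)):\varphi(0)=0\},\qquad\|\varphi\|_{\mathcal Y}=\|\partial_t\varphi\|_{L^2(0,T;H^{-1/2}(\Gamma))} .$$
Here $\widetilde H^{-1/2}(\Gamma_0)$ is the closure in $H^{-1/2}(\Gamma)$ of the Lipschitz functions with compact support in $\Gamma_0$.

For a Lipschitz function $\eta\in\mathcal Y$, Lemma 2.2(b) and an integration by parts give
$$|a(\eta,\psi)|=\Big|\int_0^T\langle V\psi^\dagger,\partial_t\eta^\dagger\rangle\,dt\Big|\le C(T)\,\|\eta\|_{\mathcal Y}\,|||\psi||| .\tag{4.1}$$
Taking $\psi=w\eta$ yields $|||\eta|||\le C(T)\|\eta\|_{\mathcal Y}$. Thus $a(\cdot,\psi)$ and the energy norm extend to $\mathcal Y$ by continuity.

For piecewise $H^1$ functions $\eta$, we apply Lemmas 3.1 and 3.2 to $a(\psi^\dagger,\eta^\dagger)$ on the reflected mesh. Together with Lemma 2.2(b) this gives
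$$|a(\eta,\psi)|\le C(T)\,\|\eta\|_*\,|||\psi|||\qquad\text{for }\psi\in S_h .\tag{4.2}$$
This estimate does not use (M3).

**Theorem 4.1.** *Let the mesh be as in Theorem 3.7. Let $g=V\varphi$, where $\varphi=\varphi_1+\varphi_2$ with $\varphi_1\in\mathcal Y$, and $\varphi_2$ is piecewise $H^1$ and zero outside the mesh. Then the solution of* (3.1) *satisfies*
$$|||\varphi-\varphi_h|||\le C(T)\Big(\|\varphi_1\|_{\mathcal Y}+\inf_{\psi\in S_h}\|\varphi_2-\psi\|_*\Big).\tag{4.3}$$
*For meshes that cover $\Sigma$, this has the following consequences.*

*(a) For every $\varphi\in\mathcal Y$, we have $|||\varphi-\varphi_h|||\to0$ as $h\to0$.*

*(b) If $\varphi$ is $H^{p+1}$ on each element, the faces of $\Gamma$ are smooth, and $|D^jF_K|\lesssim h_K^j$ for $j\le p+1$, then*
$$|||\varphi-\varphi_h|||\le C(T)\Big(\sum_Kh_K^{2p+1}\|\varphi\|^2_{H^{p+1}(K)}\Big)^{1/2}.$$

*Proof.* Let $\psi\in S_h$ and $e=\varphi_h-\psi$. By Theorem 3.7, (3.1), (4.1) and (4.2),
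$$\tfrac12|||e|||^2\le a(e,w_he)=a(\varphi-\psi,w_he)\le C(T)\big(\|\varphi_1\|_{\mathcal Y}+\|\varphi_2-\psi\|_*\big)|||e||| .$$
The triangle inequality and (3.3) give (4.3).

For (a), take for $\varphi_2$ a Lipschitz function close to $\varphi$ in $\mathcal Y$. The infimum in (4.3) is then $O(h^{1/2})$. For (b), take $\varphi_1=0$ and use the Bramble–Hilbert lemma. ∎

## 5 A family of meshes on which the weight is needed

### 5.1 The meshes

Let $d=3$, and let $\Gamma_0$ be a bounded open subset of the plane $x_3=0$. Fix $\beta\in(0,1)$, put $\gamma_\beta=(1-\beta^2)^{-1/2}$, and introduce the Lorentz coordinates
$$\tau=\gamma_\beta(t+\beta x_2),\qquad y_1=x_1,\qquad y_2=\gamma_\beta(x_2+\beta t).$$
Then $\partial_t=\gamma_\beta(\partial_\tau+\beta\partial_{y_2})$.

Let $\alpha\in(0,1)$ be the root of $4\alpha^3-12\alpha+1=0$, and put $\alpha'=(1-\alpha^2)^{1/2}$. Define
$$n_1=(\alpha,\alpha'),\quad n_2=(\alpha,-\alpha'),\quad n_3=(-2\alpha,0),\qquad N=\sum_j|n_j|^{-1}=2+\frac1{2\alpha},\qquad\lambda=\frac N{6\beta}.$$
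These choices give
$$N-6\beta\lambda=0,\qquad N-2\alpha'^2-6=0 .\tag{5.1}$$

The lines $n_j\cdot y\in\mathbb Z$ divide the plane into triangles of two orientations. Let $B(x)=\{x\}-\frac12$ be the sawtooth function, and put $B_j(y)=B(n_j\cdot y)$. Since $n_1+n_2+n_3=0$, the function
$$P=2(B_1+B_2+B_3)$$
takes the values $+1$ and $-1$ on the two kinds of triangles.

For a parameter $\mu\in\mathbb R$, we divide $\mathbb R^{1+2}$ into the oblique prisms
$$\{(\tau,y):\ y\in\triangle,\ \ l\le\tau-\lambda y_2-\mu P\,(y_2-c_{\triangle,2})\le l+1\},\qquad l\in\mathbb Z,$$
where $c_\triangle$ is the centroid of the triangle $\triangle$. In this section $h$ denotes a scaling factor. The mesh consists of those prisms, scaled by $h$, that lie in $\overline\Sigma$, and $S_h$ is the space of piecewise constants on it.

For $\mu=0$ the mesh is conforming and all elements are congruent. For $\mu\ne0$ it has two element shapes and hanging nodes. In both cases (M1) and (M2) hold with $\gamma=0$. Only (M3) fails, because the lines $y=\text{const}$ have speed $\beta$.

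### 5.2 A spurious mode

Let $c(X)$ be the centroid of the element containing $X$. For $v\in C_c^\infty(\Sigma)$ and small $h$, define $\psi_h\in S_h$ by
$$\psi_h(X)=P(y/h)\,v(c(X)) .$$

**Lemma 5.1.** *There is a constant $c_0\ne0$ such that, for all $e\in S_h$,*
$$\big|a(e,\psi_h)-c_0\,\mu h\,\langle e,\partial_\tau v\rangle\big|\le C(v)\,h^{3/2}\|e\|_{L^2(\Sigma)} .$$

*Proof.* *Step 1: reduction to Bloch waves.* Let $A^*$ be the adjoint of $\partial_tV$ on the whole plane. For $\operatorname{Re}s>0$ it multiplies $e^{i\zeta\cdot X}=e^{-st+i\xi\cdot x}$ by
$$\mathfrak a(\zeta)=\frac s{2\sqrt{s^2+|\xi|^2}},\qquad|\mathfrak a(\zeta)|\le\Big(\frac{|s|}{\operatorname{Re}s}\Big)^{1/2}.\tag{5.2}$$
This symbol is homogeneous of degree zero. Let $(\omega,\eta)$ be the variables dual to $(\tau,y)$. Near real covectors with $|\eta|>|\omega|$,
$$\mathfrak a=-\tfrac i2\gamma_\beta\,q,\qquad q(\omega,\eta)=\frac{\omega+\beta\eta_2}{\sqrt{\eta\cdot\eta-\omega^2}} .$$

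Write $v=\int\hat v(\zeta)e^{i\zeta\cdot X}d\zeta$ on the contour $\operatorname{Re}s=1$, where $\hat v$ decays rapidly. After dilation to the unscaled mesh, $\psi_h$ is the corresponding superposition of the functions $Pe^{i\theta\cdot c}$, with $\theta=h\zeta$.

Let $\Pi$ denote averaging over the elements of the infinite mesh. By periodicity,
$$\Pi A^*(Pe^{i\theta\cdot c})=\big(M_1(\theta)+M_P(\theta)P\big)e^{i\theta\cdot c}.$$
Put $m(X)=X-c(X)$. For $\chi\in\{1,P\}$, let $f=Pe^{-i\theta\cdot m}$ and $g_\chi=\chi e^{i\theta\cdot m}$. These functions are periodic, and
$$M_\chi(\theta)=\sum_k\mathfrak a(\theta+k)\,\hat f(k)\,\hat g_\chi(-k),\tag{5.3}$$
where $k=(k_0,k')$ runs through the dual lattice. The series converges absolutely by (5.2), since piecewise smooth periodic functions belong to $H^{1/4}$.

From now on we write $\theta=(\omega,\eta)$. We shall prove that, for some $c_0\ne0$ and some $r$,
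$$|M_P(\theta)|+|M_1(\theta)-ic_0\mu\omega|\lesssim h^{-1/2}|\theta|^2(1+|\theta|)^r.\tag{5.4}$$
Integration against $\hat v$ then gives $\Pi A^*\psi_h=c_0\mu h\,\partial_\tau v+O(h^{3/2})$ uniformly on $\Sigma$, which proves the lemma.

For $|\theta|$ bounded away from zero, (5.4) follows directly from (5.2) and (5.3). So let $\theta$ be small.

*Step 2: the terms with $k_0\ne0$ or $k=0$.* At $\theta=0$ the functions $f$ and $g_\chi$ do not depend on $\tau$. Their parts with $k_0\neq0$ are therefore $O(|\theta|)$ in $H^{1/4}$. Also $\hat f(0)=O(|\theta|^2)$, because $P$ and $Pm$ have mean zero. By (5.2) with $\operatorname{Re}s=h$, all these terms together are $O(h^{-1/2}|\theta|^2)$.

For the remaining $k$, the function $q(\theta+k)$ is smooth in $\theta$, uniformly in $k$. By Parseval's formula it suffices to expand those terms to first order.

*Step 3: Fourier coefficients.* The coefficients with $k_0=0$ are those of the average in $\tau$. Let $m'=(m_1,m_2)$ be the $y$-part of $m$. The $\tau$-average of $\theta\cdot m$ is
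$$\vartheta\cdot m'+\mu\omega Pm_2,\qquad\vartheta=\eta+\lambda\omega e_2,\quad e_2=(0,1).$$

The function $P$ has only the frequencies $k'=2\pi ln_j$ with $l\ne0$, and its coefficients there are $i/(\pi l)$. No other frequencies contribute to (5.3) at first order.

At a centroid, $B_j=P/6$. Hence $n_j\cdot m'=B_j-P/6$. It follows that the coefficient of any component of $m'$ at $2\pi ln_j$ is a multiple of $i/(\pi l)$, with a factor independent of $l$.

Let $\tilde B=B^2-\frac1{12}$. It has the Fourier coefficients $1/(2\pi^2l^2)$, and the periodic convolution of $B$ with itself is $-\tilde B/2$. We have $P\,n_i\cdot m'=2(B_1+B_2+B_3)B_i-\frac16$. The mean of this function along the lines $n_j\cdot y=\text{const}$ is therefore
$$(3\delta_{ij}-1)\,\tilde B(n_j\cdot y).$$
Write any vector as $\vartheta=\sum_j\vartheta^jn_j$ with $\sum_j\vartheta^j=0$. Then the coefficient of $P\,\vartheta\cdot m'$ at $2\pi ln_j$ is
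$$\frac{3\vartheta^j}{2\pi^2l^2}.\tag{5.5}$$
Finally, at $k=(0,2\pi ln_j)$ and to first order,
$$q(\theta+k)=\frac{\beta n_{j,2}}{|n_j|}\operatorname{sgn}l+\frac{\omega+\beta\eta_2-\beta n_{j,2}\,(n_j\cdot\eta)/|n_j|^2}{2\pi|l|\,|n_j|}.$$

*Step 4: summation.* Put $S=\sum_{l\ne0}|\pi l|^{-3}$. Since $n_{3,2}=0$ and $|n_1|=|n_2|=1$,
$$\sum_j\frac{\vartheta^jn_{j,2}}{|n_j|}=\vartheta_2,\qquad\sum_j\frac{n_{j,2}\,(n_j\cdot\eta)}{|n_j|^3}=2\alpha'^2\eta_2 .\tag{5.6}$$

For $\chi=P$, the terms containing $\mu$ cancel between the two factors. To first order,
$$\hat f(k)\,\hat g_P(-k)=\frac1{\pi^2l^2}\Big(1-\frac{3\vartheta^j}{\pi l}\Big).$$
In $\sum q\,\hat f\hat g_P$ the terms of order zero are odd in $l$ and cancel. By (5.6), the terms of first order add up to
$$\frac S2\Big[(N-6\beta\lambda)\,\omega+\beta\,(N-2\alpha'^2-6)\,\eta_2\Big].$$
This vanishes by (5.1).

For $\chi=1$, the coefficient $\hat g_1(-k)$ is already of first order. The contribution of $\vartheta\cdot m'$ is odd in $l$ and cancels. By (5.5) and (5.6), applied to $e_2$, the contribution of $\mu\omega Pm_2$ is
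$$\sum_{j,l}\frac{\beta n_{j,2}}{|n_j|}\operatorname{sgn}l\cdot\frac i{\pi l}\cdot i\mu\omega\,\frac{3(e_2)^j}{2\pi^2l^2}=-\frac32S\beta\mu\omega .$$
This proves (5.4) with $c_0=\frac34S\beta\gamma_\beta$. ∎

### 5.3 Failure of convergence

**Theorem 5.2.** *On the meshes of Section 5.1 the following holds.*

*(a) For every $\mu$, the inf-sup constant on the left of* (3.9) *is at most $Ch^{1/2}$.*

*(b) Let $\mu\ne0$. For every non-zero $\varphi\in C_c^\infty(\Sigma)$, the solution of the unweighted method* (3.1) *with $g=V\varphi$ satisfies*
$$\liminf_{h\to0}|||\varphi-\varphi_h|||>0 .$$

*(c) For the same data and spaces, the solution $\varphi_h^w\in S_h$ of the weighted method*
$$a(\varphi_h^w,w\psi)=\langle\partial_tg,w\psi\rangle\qquad\text{for all }\psi\in S_h$$
*satisfies $|||\varphi-\varphi_h^w|||=O(h^{1/2})$.*

*Proof.* Testing the wave equation with a smooth extension of $\partial_\tau v$ shows that
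$$|\langle e,\partial_\tau v\rangle|\le C(v)\,|||e|||\tag{5.7}$$
for every density $e$.

(a) Take $v\ne0$. By Lemmas 5.1 and 3.1 and by (5.7), $|a(e,\psi_h)|\lesssim h\,|||e|||$ for all $e\in S_h$. Lemma 3.1 also gives $|||\psi_h|||\gtrsim h^{1/2}$. This proves (a), since a square matrix and its transpose have the same inf-sup constant.

(b) Suppose that $|||\varphi-\varphi_h|||\to0$ along a sequence $h\to0$. By (3.3), $|||\varphi-\Pi\varphi|||\lesssim h^{1/2}$. Lemma 3.1, applied to $\varphi_h-\Pi\varphi$, then gives
$$h^{1/2}\|\varphi_h\|_{L^2}\to0 .$$

The function $\partial_tg$ is smooth. By the midpoint rule,
$$a(\varphi_h,\psi_h)=\langle\partial_tg,\psi_h\rangle=\sum_K|K|\,P|_K\,(v\,\partial_tg)(c_K)+O(h^2),$$
where $c_K$ is the centroid of $K$. The centroids with $P=1$ and those with $P=-1$ form two translates of the same lattice. By Poisson's summation formula the two partial sums cancel up to $O(h^2)$. Hence $a(\varphi_h,\psi_h)=O(h^2)$.

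Lemma 5.1 with $e=\varphi_h$ now yields
$$|c_0\mu\,\langle\varphi_h,\partial_\tau v\rangle|\lesssim h+h^{1/2}\|\varphi_h\|_{L^2}\to0 .$$
By (5.7), $\langle\varphi,\partial_\tau v\rangle=0$ for every $v\in C_c^\infty(\Sigma)$. So $\partial_\tau\varphi=0$. Since $\varphi$ has compact support, $\varphi=0$, which is a contradiction.

(c) Let $e=\varphi_h^w-\Pi\varphi$. The function $we$ is piecewise linear, so (4.2) applies with $p=1$. With Lemma 2.2 we obtain
$$|||e|||^2=a(e,we)=a(\varphi-\Pi\varphi,we)\lesssim h^{1/2}|||e||| .$$
Together with (3.3) this proves (c). ∎

**Remark.** Theorem 5.2 shows that (M3) cannot be removed from Theorems 3.7 and 4.1. It does not show that every mesh with tracks is unstable, since the example also uses the two relations (5.1). Whether $\gamma$ must be small, and whether all polyhedral vertices can be admitted, is not decided here.
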